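\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{elbialy}{ElBialy's theorem}

\begin{document}

\title[Collinear periodic orbits from one integral identity]
{Schubart orbits of the collinear $n$-body problem\\ from one integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guowei Yu proved that, for arbitrary masses in any order, the collinear $n$-body problem has a regularizable periodic solution in which neighbouring bodies collide in alternating pairs. We give a short proof. We write all the trajectories in terms of one nondecreasing function and minimize the action over its derivative. The first variation expresses each momentum as a sum of integrals of one sign. The collision pattern, Newton's equations, monotonicity and the boundary conditions all follow from this identity, without local deformations or collision asymptotics. We also prove that the solution is unique up to translation.
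\end{abstract}

\maketitle

\section{Introduction}

Newton's equations for masses $m_1,\dots,m_n>0$ at points $x_1<\dots<x_n$ of a line are
\begin{equation}\label{newton}
m_k\ddot x_k=\sum_{j>k}f_{kj}-\sum_{i<k}f_{ik},
\qquad f_{ij}=\frac{m_im_j}{(x_j-x_i)^2}.
\end{equation}
The masses are arbitrary, so relabelling covers every ordering of the bodies. Fix $T>0$, and for $0\le k\le n$ put
\[
t_k=0\quad(k\text{ even}),\qquad t_k=T\quad(k\text{ odd}).
\]
The following is \cite[Theorem 1.1]{Yu}. We keep its lettering and merge (c) and (d), which are the cases of odd and even $n$.

\begin{theorem}[Yu]\label{main}
For any $n\ge3$, any positive masses and any $T>0$, there is a continuous path $x\in H^1_{\rm loc}(\R,\R^n)$ that solves \eqref{newton} on $\R\setminus T\Z$ and has the following properties.
\begin{enumerate}
\item[(a)] $x(t)=x(t+2T)=x(2T-t)$ for all $t$.
\item[(b)] For $0<t<T$ there is no collision, $\dot x_k(t)>0$ for odd $k$, and $\dot x_k(t)<0$ for even $k$.
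\item[(c,d)] For $1\le k<n$ and $t\in[0,T]$ we have $x_k(t)\le x_{k+1}(t)$, with equality exactly when $t=t_k$. Thus there are $\lfloor (n-1)/2\rfloor$ binary collisions at time $0$ and $\lfloor n/2\rfloor$ at time $T$:
\begin{gather*}
x_1(0)<x_2(0)=x_3(0)<x_4(0)=x_5(0)<\cdots,\\
x_1(T)=x_2(T)<x_3(T)=x_4(T)<\cdots.
\end{gather*}
\item[(e)] $\dot x_1(0)=\dot x_n(t_n)=0$, and $m_k\dot x_k(t)+m_{k+1}\dot x_{k+1}(t)\to0$ as $t\to t_k$ for $1\le k<n$.
\item[(f)] $x$ is $C^1$ block-regularizable in the collinear problem, and $C^0$ block-regularizable in the planar and spatial problems.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For three bodies, two of equal mass, the orbit was found numerically by Schubart \cite{Sch}. Its existence was proved by Moeckel \cite{Moe} and Venturelli \cite{Ven}, and for unequal masses by Shibayama \cite{Shi} and Yan \cite{Yan}.

For general $n$, the only proof I know is Yu's. He minimizes the action over ordered paths with prescribed collisions at the endpoints. Three separate deformations show that each body moves monotonically, then strictly monotonically, and then with nonzero velocity. Property (e) requires a lemma on the centre of mass, a first variation at the collisions justified by Sundman's asymptotic estimates, and an analysis of four cases. Property (f) is deduced from ElBialy's local regularization theorem \cite{EB93,EB96}.

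\subsection*{What is new}
We replace the deformations, the asymptotic estimates and the case analysis by one identity, \eqref{key} below, whose explicit form is \eqref{momentum}. The point is that the action never has to be differentiated in a direction that might create a collision. Variations that move the bodies apart give an inequality, by monotone convergence, and a dilation shows that this inequality is an equality.

The resulting proof of (a)--(e), in Section \ref{construction}, uses only weak compactness in $L^2$ and basic integration theory. For (f) we verify the hypotheses of ElBialy's theorem, as Yu does. That theorem is used nowhere else.

Section \ref{uniqueness} is not needed for Theorem \ref{main}. It proves that the orbit is unique up to translation, a statement that is not in \cite{Yu}. Yu's second theorem, on symmetric masses, is an immediate consequence.

\subsection*{Sources of ideas}
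Joining the $n$ trajectories into one function is a device from \cite[Lemma 2.1]{Yu}, where it serves to prove coercivity. Minimization under a monotonicity constraint was used for choreographies in \cite{Yu17}. The dilation argument is the classical virial identity. The convexity of the potential, used in Section \ref{uniqueness}, is familiar from proofs of Moulton's theorem on collinear central configurations \cite{Mou}.

\section{Construction of the orbit: proof of (a)--(e)}\label{construction}

For $1\le k\le n$ and $t\in[0,T]$ let
\[
s_k(t)=(k-1)T+|t-t_{k-1}|=kT-|t-t_k|.
\]
The point $s_k$ crosses the interval $[(k-1)T,kT]$ with velocity $(-1)^{k-1}$. For $i<j$ let $I_{ij}(t)$ be the open interval $(s_i(t),s_j(t))$. In particular,
\begin{equation}\label{gap}
I_{k,k+1}(t)=\{s:\ |s-kT|<|t-t_k|\}.
\end{equation}
So the points $s_k$ already have the collision pattern (c,d). We look for a solution of the form
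\begin{equation}\label{ansatz}
x_k(t)=\int_0^{s_k(t)}u(s)\,ds,
\qquad u\in\mathcal C=\{u\in L^2(0,nT):\ u\ge0\}.
\end{equation}
The distance $x_j(t)-x_i(t)$ is then $r^u_{ij}(t)=\int_{I_{ij}(t)}u$, which is linear in $u$. Put $m(s)=m_k$ for $(k-1)T<s\le kT$. The action of the path \eqref{ansatz} is $A(u)=K(u)+V(u)$, where
\[
K(u)=\frac12\int_0^{nT}mu^2\,ds,\qquad
V(u)=\sum_{i<j}\int_0^T\frac{m_im_j}{r^u_{ij}(t)}\,dt\in(0,\infty].
\]

\subsection*{Step 1: a minimizer exists}
The function $w(s)=\sum_{k=1}^{n-1}|s-kT|^{-1/3}$ belongs to $\mathcal C$. By \eqref{gap}, $r^w_{ij}(t)\ge r^w_{i,i+1}(t)\ge3|t-t_i|^{2/3}$, so $A(w)<\infty$.

Since $A\ge K$, a minimizing sequence in $\mathcal C$ is bounded in $L^2$. A subsequence converges weakly to some $u\in\mathcal C$, and along it the distances $r_{ij}(t)$ converge for every $t$. By Fatou's lemma for $V$ and weak lower semicontinuity of $K$, the function $u$ minimizes $A$ on $\mathcal C$.

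Fix this $u$ and define $x$ on $[0,T]$ by \eqref{ansatz}, so that $x\in H^1$. Write $r_{ij}=r^u_{ij}$ and $f_{ij}=m_im_j/r_{ij}^2\in(0,\infty]$. Since $V(u)<\infty$, each $r_{ij}$ is positive almost everywhere.

\subsection*{Step 2: the identity}
For $0<s<nT$, let $F(s)$ be the total impulse exchanged across $s$:
\[
F(s)=\sum_{i<j}\ \int_{\{t\in[0,T]:\ s\in I_{ij}(t)\}}f_{ij}(t)\,dt .
\]
For now $F(s)$ may be infinite. It is always positive. Indeed, $|s-kT|<T$ for some $1\le k<n$, and by \eqref{gap} the pair $(k,k+1)$ then contributes an integral over an interval of positive length. By Tonelli's theorem,
\begin{equation}\label{tonelli}
\int_0^{nT}Fh\,ds=\sum_{i<j}\int_0^Tf_{ij}\,r^h_{ij}\,dt
\qquad\text{for all }h\in\mathcal C.
\end{equation}
We claim that
\begin{equation}\label{key}
mu=F\quad\text{almost everywhere.}
\end{equation}

For $h\in\mathcal C$ and $\varepsilon>0$, minimality gives
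\[
0\le\frac{A(u+\varepsilon h)-A(u)}{\varepsilon}
=\int_0^{nT}muh\,ds+\varepsilon K(h)
-\sum_{i<j}\int_0^T\frac{m_im_j\,r^h_{ij}}{r_{ij}\,(r_{ij}+\varepsilon r^h_{ij})}\,dt .
\]
Let $\varepsilon\downarrow0$. Monotone convergence and \eqref{tonelli} give $\int Fh\le\int muh$. Taking indicator functions for $h$, we get
\begin{equation}\label{ineq}
mu\ge F>0\quad\text{almost everywhere.}
\end{equation}
Next, $A(\lambda u)=\lambda^2K(u)+\lambda^{-1}V(u)$ is minimal over $\lambda>0$ at $\lambda=1$, so $2K(u)=V(u)$. By \eqref{tonelli} with $h=u$, this says that
\[
\int_0^{nT}(mu-F)\,u\,ds=0 .
\]
Together with \eqref{ineq}, this proves \eqref{key}.

\subsection*{Step 3: consequences}
By \eqref{ineq}, the function $s\mapsto\int_0^su$ is strictly increasing. So the $x_k$ have the same order and the same coincidences as the $s_k$. This proves (c,d). It also shows that every $f_{ij}$ is finite and continuous on $[0,T]$, except that $f_{k,k+1}$ is singular at $t_k$.

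Now fix $k$ and $t\in(0,T)$. Up to endpoints, the set of $\tau\in[0,T]$ with $s_k(t)\in I_{ij}(\tau)$ is
\begin{itemize}
\item the whole interval between $t_{k-1}$ and $t_k$, if $i<k<j$;
\item the interval between $t_{k-1}$ and $t$, if $i=k$;
\item the interval between $t$ and $t_k$, if $j=k$.
\end{itemize}
For all other pairs it is empty. The differences $t_k-t_{k-1}$, $t-t_{k-1}$ and $t_k-t$ all have the sign $(-1)^{k-1}$. By \eqref{ansatz} and \eqref{key}, $m_k\dot x_k(t)=(-1)^{k-1}F(s_k(t))$ for almost every $t$. In terms of oriented integrals, this reads
\begin{equation}\label{momentum}
\boxed{\;m_k\dot x_k(t)=
\sum_{i<k<j}\int_{t_{k-1}}^{t_k}f_{ij}
+\sum_{j>k}\int_{t_{k-1}}^{t}f_{kj}
+\sum_{i<k}\int_{t}^{t_k}f_{ik}.\;}
\end{equation}
Each integrand is finite and continuous on its closed interval of integration, because the integral of $f_{k,k+1}$ avoids $t_k$ and that of $f_{k-1,k}$ avoids $t_{k-1}$. The right side is therefore $C^1$ on $(0,T)$. As $x_k$ is absolutely continuous, it is $C^2$ on $(0,T)$ and \eqref{momentum} holds everywhere there.

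Differentiating \eqref{momentum} gives Newton's equations \eqref{newton}. Every integral in \eqref{momentum} is nonzero and has the sign $(-1)^{k-1}$, which gives (b).

For $k=1$ only the second sum is present, so $\dot x_1(t)\to0$ as $t\to t_0=0$. For $k=n$ only the third is present, so $\dot x_n(t)\to0$ as $t\to t_n$. For $1\le k<n$, add \eqref{momentum} for $k$ and $k+1$, and use $t_{k+1}=t_{k-1}$. The terms in $f_{k,k+1}$ cancel, as do those with $i<k$ and $j>k+1$. What remains is
\[
m_k\dot x_k(t)+m_{k+1}\dot x_{k+1}(t)
=\int_{t_k}^t\Big(\sum_{j>k+1}(f_{kj}+f_{k+1,j})-\sum_{i<k}(f_{ik}+f_{i,k+1})\Big).
\]
The integrand is bounded near $t_k$, so this tends to $0$ as $t\to t_k$.

Finally, extend $x$ to an even $2T$-periodic path. It lies in $H^1_{\rm loc}$, satisfies (a), and solves \eqref{newton} on $\R\setminus T\Z$ by time reversal. Since $\dot x$ is odd about $0$ and about $T$, the zero limits just found are two-sided. By the mean value theorem, $\dot x_1(0)$ and $\dot x_n(t_n)$ exist and vanish. This proves (e). \qed

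\section{Regularization: proof of (f)}

We use block regularization in the sense of Easton \cite{Eas}, as in \cite[Definitions 2.2 and 2.3]{Yu}. Take cross sections to a solution shortly before and shortly after a collision. The solution is \emph{$C^p$ block-regularizable} if, at each collision, the transition map defined by nearby orbits extends to a $C^p$ homeomorphism between the sections that sends the incoming point of the solution to its outgoing point.

A \emph{cluster} at time $t_*$ is a maximal set of bodies with the same position at that time. It may consist of a single body. For two bodies $i,j$ with relative position $r$, the \emph{direction} is $r/|r|$. Their \emph{intrinsic energy}, per unit reduced mass, is
\[
E=\tfrac12|\dot r|^2-\frac{m_i+m_j}{|r|}.
\]
We quote \cite[Theorem A]{EB93} and \cite[Corollary G]{EB96}, together with the description of the continuation from those papers that is also used in \cite{Yu}.

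\begin{elbialy}
A collision in which every cluster has at most two bodies is $C^1$ block-regularizable in the collinear $n$-body problem, and $C^0$ block-regularizable in the planar and spatial problems. The regularization continues a collision orbit by the ejection orbit that has the same limiting configuration, the same limiting velocity of the centre of mass of each cluster, and the same limiting direction and intrinsic energy of each colliding pair.
\end{elbialy}

By periodicity it suffices to compare these data on the two sides of $t_*\in\{0,T\}$. The path $x$ is continuous, and by (c,d) every cluster has at most two bodies. By (e), the velocity of the centre of mass of each cluster tends to $0$ from both sides.

For a colliding pair, $r=x_{k+1}-x_k$ is positive on both sides of $t_*$, so the directions agree. By \eqref{newton}, $\ddot r=-(m_k+m_{k+1})/r^2+g$ with $g$ bounded near $t_*$. Hence $\dot E=g\dot r$ is integrable near $t_*$, and $E$ has finite one-sided limits. These limits agree because $E$ is even about $t_*$, by (a). This proves (f) and completes the proof of Theorem \ref{main}. \qed

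\section{Uniqueness and symmetry}\label{uniqueness}

The next result assumes neither monotonicity nor any minimizing property.

\begin{theorem}\label{unique}
Let $x,y:[0,T]\to\R^n$ be continuous paths that solve \eqref{newton} on $(0,T)$ and satisfy {\rm(c,d)} and {\rm(e)}, with one-sided limits and derivatives. Then $y=x+(c,\dots,c)$ for some constant $c$.
\end{theorem}

\begin{proof}
Put $d=y-x$ and $\varphi=\frac12\sum_km_kd_k^2$. The right side of \eqref{newton} is $\partial U/\partial x_k$, where $U(x)=\sum_{i<j}m_im_j/(x_j-x_i)$. This function is convex on the convex set $\{x_1<\dots<x_n\}$. So on $(0,T)$,
\begin{equation}\label{convex}
\ddot\varphi=\sum_km_k\dot d_k^{\,2}+\langle y-x,\nabla U(y)-\nabla U(x)\rangle
\ge\sum_km_k\dot d_k^{\,2}.
\end{equation}
Thus $\varphi$ is convex on $[0,T]$.

Fix $t_*\in\{0,T\}$. The paths $x$ and $y$ have the same clusters $B$ at $t_*$. Put
\[
\psi=\frac12\sum_B\frac{\big(\sum_{k\in B}m_kd_k\big)^2}{\sum_{k\in B}m_k}.
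\]
By the Cauchy--Schwarz inequality, $\varphi\ge\psi$. Equality holds at $t_*$, where $d_k$ is constant on each cluster. By (e), $\psi$ has one-sided derivative $0$ at $t_*$. Applying this at both endpoints gives $\dot\varphi(0+)\ge0\ge\dot\varphi(T-)$.

A convex function with this property is constant. By \eqref{convex}, every $d_k$ is then constant. These constants are equal because $d_k(t_k)=d_{k+1}(t_k)$.
\end{proof}

The total momentum of the solution in Theorem \ref{main} is constant on $(0,T)$, and it is zero by (e). So we may translate the solution to have its centre of mass at the origin for all time.

\begin{corollary}[{\cite[Theorem 1.2]{Yu}}]
Suppose that $m_k=m_{n+1-k}$ for all $k$. Then this centred solution satisfies $x_k(t)=-x_{n+1-k}(T-t)$ if $n$ is odd, and $x_k(t)=-x_{n+1-k}(t)$ if $n$ is even.
\end{corollary}

\begin{proof}
Let $y_k(t)$ be the right side. Then $y$ is an even $2T$-periodic solution with centre of mass at the origin. It satisfies (c,d) and (e), because $t_{n-k}=T-t_k$ for odd $n$ and $t_{n-k}=t_k$ for even $n$. By Theorem \ref{unique}, $y=x$.
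\end{proof}

\end{document}
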